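\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vy}{\mathbf y}

\title[The primary criterion from Parseval's identity]{The primary criterion for unitary categorification from Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Liu, Palcoux and Wu proved that the fusion matrices of a unitary fusion category satisfy $\sum_x d_x^{2-n}M_x^{\otimes n}\ge0$ for every $n\geq1$. The known proofs pass through the quantum double subfactor or the Drinfeld center. We give a short proof inside the given category. We compute the norm of the multilinear form $\tr(f_1\cdots f_n)$ in two orthonormal bases. One basis gives an entry of the matrix, and the other shows that the matrix is a Gram matrix. The proof needs neither finite rank nor a simple unit, so it also answers the question of the same authors about unitary multitensor categories.
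\end{abstract}

\maketitle

\section{Introduction}

A \emph{unitary multitensor category} $\cC$ is a semisimple rigid $C^*$-tensor category with finite-dimensional morphism spaces. Let $I$ be a set of representatives of its simple objects. The category is \emph{multifusion} if $I$ is finite, and \emph{fusion} if moreover the unit $\one$ is simple. We write tensor products of objects by juxtaposition. For $x,a,b\in I$, let $d_x$ be the quantum dimension of $x$, and define the fusion matrix $M_x$ by
\[
(M_x)_{b,a}=N_{xa}^b=\dim\Hom(xa,b).
\]
The following obstruction to unitary categorification is the main theorem of \cite{HLPW}. It is Theorem 3.12 there for fusion rings and Theorem 6.1 for multifusion rings, in the numbering of the arXiv version.

\begin{theorem}[Primary criterion; Huang--Liu--Palcoux--Wu]\label{thm:primary}
If $\cC$ is a unitary fusion or multifusion category, then for every $n\ge1$
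\[
\sum_{x\in I}\|M_x\|^2\Big(\frac{M_x}{\|M_x\|}\Big)^{\otimes n}\ \ge\ 0 .
\]
\end{theorem}

\subsection*{Previous proofs}
Positivity on product vectors is the Schur product criterion of Liu, Palcoux and Wu \cite{LPW}, which rests on Liu's quantum Schur product theorem \cite{Liu}. We know of two routes to the full statement.

The proof in \cite{HLPW} takes the canonical Frobenius algebra in $\cC\boxtimes\cC^{\mathrm{op}}$, builds a subfactor planar algebra from it, and identifies a $2$-box space and its convolution with those of the fusion algebra. It then shows that the comultiplication is completely positive, obtains the case $n=3$ from a Choi-type theorem, and passes to general $n$.

Etingof, Nikshych and Ostrik \cite[\S4]{ENO} use the Drinfeld center $\mathcal Z(\cC)$ instead. They need the unitarity of $\mathcal Z(\cC)$, the realization of the irreducible representations of the fusion algebra by simple objects of $\mathcal Z(\cC)$, and Ostrik's formula for formal codegrees. Their theorem is stated for product vectors, but the polarized formula in their Proposition 4.3 gives the operator inequality for fusion categories.

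Both arguments use the finiteness of $I$. Question 1 of \cite[\S7]{HLPW} asks whether the inequality, localized to a finite set of objects, holds in every unitary multitensor category. Lim \cite{Lim} records this as open in January 2026, and proves a different criterion that is valid in infinite rank.

\subsection*{What is new}
For $\va,\vb\in I^n$ put
\[
T_n(\va,\vb)=\sum_{x\in I}d_x^{\,2-n}\prod_{k=1}^nN_{xa_k}^{b_k}.
\]
The sum is finite, since only subobjects $x$ of $b_1\bar a_1$ contribute. When $I$ is finite, $d_x=\|M_x\|$, so these numbers are the entries of the matrix in Theorem~\ref{thm:primary}. We prove the following identity.

\begin{theorem}\label{thm:gram}
Let $\cC$ be any unitary multitensor category and let $n\ge1$. For $\va,\vy\in I^n$ there are positive operators $\rho_\vy(\va)$ on the Hilbert space $\Hom(\one,y_1\cdots y_n)$, given explicitly by \eqref{eq:rho} below, such that
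\begin{equation}\label{eq:gram}
T_n(\va,\vb)=\sum_{\vy\in I^n}\frac{\Tr\big(\rho_\vy(\va)\rho_\vy(\vb)\big)}{d_{y_1}\cdots d_{y_n}} .
\end{equation}
For each $\va$, only finitely many $\rho_\vy(\va)$ are nonzero. In particular, $T_n$ is positive semidefinite.
\end{theorem}

This contains Theorem~\ref{thm:primary} and answers the question of \cite{HLPW} affirmatively. The proof uses only Schur's lemma, duals with their spherical trace, and Parseval's identity. It treats all $n$ at once. It constructs no auxiliary category, algebra object or subfactor, and it uses neither completely positive maps nor representations of the fusion algebra.

The tools are classical. The rotation in Lemma~\ref{lem:rot} is Ocneanu's Fourier transform, and the fact that it turns composition into convolution also underlies \cite{Liu,LPW,HLPW}. Popa and Vaes \cite{PV} use similar rotations to study positivity on fusion algebras. Expanding a four-valent vertex in its two channels is the usual recoupling move, familiar from state sums \cite{TV}. Our contribution is formula \eqref{eq:gram} and its derivation from these tools.

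\section{Standard facts}\label{sec:facts}

We take $\cC$ to be strict. The facts below about duals, traces and dimensions go back to \cite{LR}. See \cite[\S2.2]{NT} for a simple unit, and \cite{Pen} in general, where we use the canonical spherical structure.

\subsection*{Duals and the trace}
Each object $a$ has a standard (balanced) dual $\bar a$, with morphisms $r_a\colon\one\to\bar aa$ and $s_a\colon\one\to a\bar a$ satisfying the zigzag equations
\begin{equation}\label{eq:zigzag}
(1_a\otimes r_a^*)(s_a\otimes1_a)=1_a,\qquad (1_{\bar a}\otimes s_a^*)(r_a\otimes 1_{\bar a})=1_{\bar a}.
\end{equation}
Bending a string with these morphisms is a bijection of morphism spaces (Frobenius reciprocity). In particular, $N_{xa}^b=\dim\Hom(x,b\bar a)$.

The spherical trace of $h\in\End(a)$ is
\[
\tr(h)=\psi\big(r_a^*(1_{\bar a}\otimes h)r_a\big)=\psi\big(s_a^*(h\otimes1_{\bar a})s_a\big),
\]
where the functional $\psi$ on $\End(\one)$ sends each minimal projection to $1$. If $\one$ is simple, $\psi$ can be ignored. We have $\tr(fg)=\tr(gf)$ and $d_x=\tr(1_x)$, and $\langle f,g\rangle=\tr(g^*f)$ is a positive definite inner product on each morphism space. Closing the leftmost or rightmost string preserves the trace: for $h\in\End(aU)$ and $h'\in\End(U\bar a)$,
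\begin{equation}\label{eq:close}
\begin{aligned}
\tr\big((r_a^*\otimes1_U)(1_{\bar a}\otimes h)(r_a\otimes1_U)\big)&=\tr(h),\\
\tr\big((1_U\otimes r_a^*)(h'\otimes 1_a)(1_U\otimes r_a)\big)&=\tr(h').
\end{aligned}
\end{equation}
We write $\Tr$ for the ordinary trace of an operator on a Hilbert space.

\subsection*{Dimensions and norms}
We recall why $d_x=\|M_x\|$ when $I$ is finite. Dimension is additive, satisfies $d_{\bar x}=d_x$, and is multiplicative on nonzero products of simple objects. The nonnegative symmetric matrix $M_x^{T}M_x=M_{\bar x}M_x$ is supported on the block indexed by $\{a\in I: xa\ne0\}$. On this block it has the strictly positive eigenvector $(d_a)$, with eigenvalue $d_x^2$. By the Perron--Frobenius theorem, its norm is $d_x^2$.

\subsection*{Matrix units}
Fix an orthogonal decomposition of each object $U$ into simple objects. Thus for $x\in I$ we have a set $D(U,x)$ of $\dim\Hom(x,U)$ isometries $x\to U$. Taken over all $x$, these satisfy $u^*u'=0$ for $u\ne u'$ and $\sum uu^*=1_U$. The \emph{matrix units}
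\begin{equation}\label{eq:units}
d_x^{-1/2}\,uw^*\qquad\big(x\in I,\ u\in D(U,x),\ w\in D(W,x)\big)
\end{equation}
form an orthonormal basis of $\Hom(W,U)$. They are orthonormal because $\tr(ww^*)=d_x$. They span because $f=\sum_{u,w}u(u^*fw)w^*$, and each $u^*fw$ is zero or a scalar by Schur's lemma.

\section{The proof}

Indices $k$ are read modulo $n$. For $\va\in I^n$ define
\[
v_\va=(1_{\bar a_1}\otimes s_{a_2}\otimes\cdots\otimes s_{a_n}\otimes1_{a_1})\,r_{a_1}\ \colon\ \one\to(\bar a_1a_2)(\bar a_2a_3)\cdots(\bar a_na_1).
\]
For $n=1$ this means $v_\va=r_{a_1}$. Define the \emph{rotation} of a morphism $f\colon b'\bar a'\to b\bar a$ by
\[
\hat f=(r_b^*\otimes1_{\bar aa'})(1_{\bar b}\otimes f\otimes1_{a'})(1_{\bar bb'}\otimes r_{a'})\ \colon\ \bar bb'\to\bar aa'.
\]

\begin{lemma}\label{lem:rot}
Rotation is a unitary map $\Hom(b'\bar a',b\bar a)\to\Hom(\bar bb',\bar aa')$. For $\va,\vb\in I^n$ and $f_k\colon b_{k+1}\bar a_{k+1}\to b_k\bar a_k$,
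\begin{equation}\label{eq:necklace}
\tr(f_1\cdots f_n)=\big\langle(\hat f_1\otimes\cdots\otimes\hat f_n)\,v_\vb,\ v_\va\big\rangle .
\end{equation}
\end{lemma}

In graphical terms, both sides of \eqref{eq:necklace} are the necklace below, drawn for $n=3$. The left side reads it along the necklace, and the right side reads it from bottom to top.
\[
\begin{tikzpicture}[scale=.9]
\foreach \idx in {1,2,3}{
  \draw (2*\idx-.5,-.33) rectangle (2*\idx+.5,.33);
  \node at (2*\idx,0) {$\hat f_{\idx}$};}
\foreach \sg/\lb in {1/a,-1/b}{
  \draw (2.3,.33*\sg) .. controls (2.3,.9*\sg) and (3.7,.9*\sg) .. (3.7,.33*\sg);
  \draw (4.3,.33*\sg) .. controls (4.3,.9*\sg) and (5.7,.9*\sg) .. (5.7,.33*\sg);
  \draw (1.7,.33*\sg) .. controls (1.7,2*\sg) and (6.3,2*\sg) .. (6.3,.33*\sg);
  \node at (3,1*\sg) {$\lb_2$};
  \node at (5,1*\sg) {$\lb_3$};
  \node at (4,1.85*\sg) {$\lb_1$};}
\end{tikzpicture}
\]
Here is the verification in formulas.

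\begin{proof}
Rotation is bijective by Frobenius reciprocity. Put $f^\sharp=(f\otimes1_{a'})(1_{b'}\otimes r_{a'})$, so that $\hat f=(r_b^*\otimes1)(1_{\bar b}\otimes f^\sharp)$. By \eqref{eq:close},
\[
\tr(\hat f\hat f^*)=\tr(f^\sharp f^{\sharp*})=\tr(f^{\sharp*}f^\sharp)=\tr(f^*f),
\]
so rotation is unitary.

For $g\colon b''\bar a''\to b'\bar a'$, the zigzag equations \eqref{eq:zigzag} give
\[
(1_{\bar a}\otimes s_{a'}^*)(\hat f\otimes1_{\bar a'})=(r_b^*\otimes1_{\bar a})(1_{\bar b}\otimes f),\qquad
(1_{b'}\otimes\hat g)(s_{b'}\otimes1_{b''})=g^\sharp .
\]
Tensor the first equation with $1_{a''}$ on the right and the second with $1_{\bar b}$ on the left, and compose:
\[
(1_{\bar a}\otimes s_{a'}^*\otimes1_{a''})(\hat f\otimes\hat g)(1_{\bar b}\otimes s_{b'}\otimes1_{b''})=\widehat{fg}.
\]
Applying this $n-1$ times gives $v_\va^*(\hat f_1\otimes\cdots\otimes\hat f_n)v_\vb=r_{a_1}^*\hat h\,r_{b_1}$, where $h=f_1\cdots f_n\in\End(b_1\bar a_1)$. The right side equals $(r_{b_1}^*\otimes r_{a_1}^*)(1\otimes h\otimes1)(r_{b_1}\otimes r_{a_1})$, whose trace is $\tr(h)$ by \eqref{eq:close}.
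\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gram} and~\ref{thm:primary}]
Fix $\va,\vb\in I^n$, put $U_k=b_k\bar a_k$, and consider
\[
Q=\sum_{f_1,\dots,f_n}\big|\tr(f_1\cdots f_n)\big|^2,
\]
where each $f_k$ runs over an orthonormal basis of $\Hom(U_{k+1},U_k)$. By Parseval's identity, $Q$ is the squared norm of a linear functional on $\bigotimes_k\Hom(U_{k+1},U_k)$. So it does not depend on the bases, and we compute it in two ways.

\smallskip
\emph{First, let the $f_k$ be matrix units.} Write $f_k=d_{x_k}^{-1/2}u_kw_{k+1}^*$ with $u_k\in D(U_k,x_k)$ and $w_{k+1}\in D(U_{k+1},x_k)$. The number $\tr(u_1w_2^*\,u_2w_3^*\cdots u_nw_1^*)$ vanishes unless $w_k=u_k$ for every $k$. In that case all the $x_k$ equal a single $x$, and $\tr(f_1\cdots f_n)=d_x^{\,1-n/2}$. For each $x$ there are $\prod_k|D(U_k,x)|=\prod_kN_{xa_k}^{b_k}$ such terms. Hence
\[
Q=T_n(\va,\vb).
\]

\emph{Second, let the $\hat f_k$ be matrix units.} This is allowed because rotation is unitary. Write $\hat f_k=d_{y_k}^{-1/2}\alpha_k\beta_k^*$ with $\alpha_k\in D(\bar a_ka_{k+1},y_k)$ and $\beta_k\in D(\bar b_kb_{k+1},y_k)$. Put $\alpha=\alpha_1\otimes\cdots\otimes\alpha_n$, $\beta=\beta_1\otimes\cdots\otimes\beta_n$ and $d_\vy=d_{y_1}\cdots d_{y_n}$. By \eqref{eq:necklace},
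\[
Q=\sum_{\vy}\frac1{d_\vy}\sum_{\alpha,\beta}\big|\langle\beta^*v_\vb,\ \alpha^*v_\va\rangle\big|^2
=\sum_\vy\frac1{d_\vy}\Tr\big(\rho_\vy(\va)\rho_\vy(\vb)\big),
\]
where
\begin{equation}\label{eq:rho}
\rho_\vy(\va)=\sum_{(\alpha_k)\in\prod_kD(\bar a_ka_{k+1},\,y_k)}|\alpha^*v_\va\rangle\langle\alpha^*v_\va| .
\end{equation}
This positive operator on $\Hom(\one,y_1\cdots y_n)$ does not depend on $\vb$. It vanishes unless each $y_k$ is a subobject of $\bar a_ka_{k+1}$, which leaves finitely many $\vy$.

\smallskip
Comparing the two values of $Q$ gives \eqref{eq:gram}. Therefore, for every finitely supported $c\colon I^n\to\mathbb C$,
\[
\sum_{\va,\vb}c_\va\overline{c_\vb}\;T_n(\va,\vb)=\sum_\vy\frac1{d_\vy}\Big\|\sum_\va c_\va\,\rho_\vy(\va)\Big\|_{\mathrm{HS}}^2\ \ge\ 0,
\]
where $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm. This proves Theorem~\ref{thm:gram}. For finite $I$ we have $d_x=\|M_x\|$, and the last inequality is Theorem~\ref{thm:primary}.
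\end{proof}

\begin{example}
For Hilbert spaces graded by a group, $T_n(\va,\vb)$ is $1$ if $b_ka_k^{-1}$ is independent of $k$, and $0$ otherwise. Formula \eqref{eq:gram} says that this happens exactly when $a_k^{-1}a_{k+1}=b_k^{-1}b_{k+1}$ for all $k$. In a general category, rotation performs the same separation of the $a$'s from the $b$'s.
\end{example}

\section{Consequences}

The localized, twisted and reduced criteria of \cite{HLPW} now hold without any finiteness assumption. The first assertion below answers Question 1 of that paper.

\begin{corollary}
Let $\cC$ be a unitary multitensor category, let $S\subseteq I$ be finite, and let $M_x^S$ be the $S\times S$ submatrix of $M_x$. Then for all $n\ge1$,
\[
\sum_{x\in I}d_x^2\Big(\frac{M_x^S}{d_x}\Big)^{\otimes n}\ge0 .
\]
More generally, for any complex $S\times S$ matrices $V_1,\dots,V_n$,
\[
\sum_{x\in I}d_x^{\,2-n}\,(V_1M_x^SV_1^*)\otimes\cdots\otimes(V_nM_x^SV_n^*)\ge0,
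\]
and the same holds with Hadamard products in place of tensor products.
\end{corollary}

\begin{proof}
The first matrix is the restriction of $T_n$ to $S^n\times S^n$. The second is obtained from it by multiplying by $V_1\otimes\cdots\otimes V_n$ on the left and by the adjoint on the right. The Hadamard version is the principal submatrix of the second indexed by the constant tuples.
\end{proof}

Complete positivity of the comultiplication of the fusion algebra is an intermediate step in \cite{HLPW}. Here it follows from the case $n=3$. The equivalence of the two statements is due to \cite{HLPW}, and we include a direct proof of the implication we need.

\begin{corollary}
Let $B$ be the complexified Grothendieck ring of a unitary multifusion category, regarded as a $C^*$-algebra through the faithful $*$-representation $x\mapsto M_x$. The linear map $\Delta\colon B\to B\otimes B$ given by $\Delta(x)=d_x^{-1}x\otimes x$ for $x\in I$ is completely positive.
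\end{corollary}

\begin{proof}
In $B$ we have $b\bar a=\sum_x(M_x)_{b,a}\,x$. So the matrix $G=[\Delta(b\bar a)]_{b,a\in I}$ over $B\otimes B$ is represented by $\sum_xd_x^{-1}M_x^{\otimes3}$, which is positive. Given $z_1,\dots,z_l\in B$, write $z_p=\sum_aC_{ap}\,\bar a$ with a scalar matrix $C$. Then $[\Delta(z_p^*z_q)]_{p,q}=C^*GC\ge0$. Every positive $l\times l$ matrix over $B$ is a sum of matrices of the form $[z_p^*z_q]_{p,q}$.
\end{proof}

\begin{remark}
Theorem 3.10 of \cite{HLPW} states that the comultiplication on the $2$-box space $P_2$ of a subfactor planar algebra is completely positive. We have not used it. For completeness we give a proof, which is the adjoint form of the argument in \cite{HLPW} and is not claimed as new.

Placing two boxes side by side is a $*$-homomorphism $j\colon P_2\otimes P_2\to P_4$. Convolution is the map $\mu(Y)=m^*j(Y)m$, where $m$ is the diagram with two through strings and a cup between them. So $\mu$ is completely positive. By definition, $\Delta$ is the adjoint of $\mu$ for the trace inner products. For positive $l\times l$ matrices $Z$ over $P_2$ and $Y$ over $P_2\otimes P_2$ we therefore have
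\[
\langle(\mathrm{id}\otimes\Delta)Z,\,Y\rangle=\langle Z,\,(\mathrm{id}\otimes\mu)Y\rangle\ge0 .
\]
The positive cone of a finite-dimensional $C^*$-algebra is self-dual for the inner product of a faithful trace, so $(\mathrm{id}\otimes\Delta)Z\ge0$.
\end{remark}

\end{document}
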